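\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\rG}{\mathbf{r}_G}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The Square Root of the Inverse Different]{Galois Module Structure of the Square Root of the Inverse Different with Arbitrary Ramification}
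\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, let $G$ be an abelian group of odd order, and let $A_h$ be the square root of the inverse different of a $G$-Galois $K$-algebra $K_h$. C. Tsang proved that if $K_h/K$ is weakly ramified, then the class of $A_h$ over the maximal order in $KG$ also arises from a tame extension. We extend this theorem to arbitrary ramification. Whenever $A_h$ and $A_{h'}$ are locally isomorphic, their classes over the maximal order differ by a tame class and the class of an explicit ideal. It follows that when $|G|$ is a prime power, the classes arising in the genus of $A_h$ form exactly one coset of the group of tame classes. No other abelian group of odd order has this property over all number fields. We also show that the passage to the maximal order cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

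\section{Introduction}\label{intro}

Let $K$ be a number field, with ring of integers $\cO_K$ and absolute Galois group $\Omega_K$, and let $G$ be a finite abelian group of odd order. Each $h\in\Hom(\Omega_K,G)$ determines a $G$-Galois $K$-algebra $K_h$ (see Section~\ref{galg}). Since $|G|$ is odd, Hilbert's formula \cite[Chapter IV, Proposition 4]{S} shows that the inverse different of $K_h/K$ is the square of an ideal $A_h$. This paper concerns the $\cO_KG$-lattice $A_h$ when nothing is assumed about the ramification of $K_h/K$.

B. Erez \cite{E} showed that $A_h$ is locally free over $\cO_KG$ precisely when $K_h/K$ is \emph{weakly ramified}, meaning that its second ramification groups vanish. Write $\cA(\cO_KG)$ for the set of classes $\cl(A_h)\in\Cl(\cO_KG)$ obtained in this way, and $\cA^t(\cO_KG)$ for the subset coming from tame $h$. Building on work of L. McCulloh \cite{M}, C. Tsang \cite{T1} described $\cA^t(\cO_KG)$ and proved that it is a group. Let $\cM$ be the maximal order in $KG$, and let $\Psi:\Cl(\cO_KG)\longrightarrow\Cl(\cM)$ be extension of scalars. In \cite[Theorem 1.2]{T2}, Tsang went on to prove that
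\begin{equation}\label{tsang}
\Psi(\cA(\cO_KG))=\Psi(\cA^t(\cO_KG)).
\end{equation}

Later work on $A_h$, such as \cite{ABCK,BBH}, has kept the hypothesis of weak ramification. Outside that range, D. Burns \cite{Bu1} studied $A_h$ for abelian extensions of $\bQ$, and N. Byott \cite{By2} extended McCulloh's theory of realizable classes to Hopf orders. We know of no analogue of (\ref{tsang}) for general wild ramification.

The lattice $\cM A_h$ has a class in $\Cl(\cM)$ for every $h$. We may therefore fix the local structure of $A_h$ and ask which global classes occur. Define
\[
\cA_h(\cM):=\{\cl(\cM A_{h'}): A_{h'}\text{ is locally isomorphic to $A_h$ over $\cO_KG$}\}.
\]
Only the modules are required to be locally isomorphic here. The completions of $K_h$ and $K_{h'}$ at the wild primes may differ, and so may their inertia groups. For $h=1$, this set is $\Psi(\cA(\cO_KG))$. We will determine it for all $h$, in terms of the following invariants.

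\begin{definition}\label{jdef}
Let $\fp$ be a prime of $K$ above $p$. Call $\fp$ \emph{exceptional for $h$} if it ramifies in $K(\zeta_p)/K$, and its ramification index in $K_h/K$ is divisible by $p$ but is not a power of $p$.

Suppose that $\fp$ is exceptional, and normalize valuations on $K_\fp$. Let $\delta$ be half the valuation of the different of $K_h/K$ at $\fp$. Write a character of $G$ over $K_\fp^c$ as $\chi=\phi\psi$, where $\psi$ has $p$-power order and $\phi$ has order prime to $p$. Let $e$ be the order of $\psi$ on the inertia group, and let $\lambda\in\bQ/\bZ$ be the valuation of any non-zero local resolvent at $\phi$. With the notation of (\ref{brackets}) below, put
\[
j_{h_\fp}(\chi):=
\begin{cases}
[\lambda]_\delta-\langle\lambda\rangle&\text{if }e=1,\\[1mm]
\dfrac{[e\lambda]_{e\delta}-[(e/p)\lambda]_{(e/p)\delta}}{e-e/p}-\langle\lambda\rangle&\text{if }e>1.
\end{cases}
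\]
If $\fp$ is not exceptional for $h$, put $j_{h_\fp}:=0$. These notions depend only on the localization $h_\fp$, and we will also use them over local fields.
\end{definition}

\begin{thm}\label{main}
Let $K$ be a number field, let $G$ be a finite abelian group of odd order, and let $h\in\Hom(\Omega_K,G)$ be arbitrary. For each $h'$ such that $A_{h'}$ is locally isomorphic to $A_h$, there is a fractional ideal $\mathfrak{j}(h,h')$ of $\cM$ whose valuation at $\fp$ and $\chi$ is $j_{h'_\fp}(\chi)-j_{h_\fp}(\chi)$, and
\[
\cl(\cM A_{h'})\in\cl(\cM A_h)\cdot\cl(\mathfrak{j}(h,h'))\cdot\Psi(\cA^t(\cO_KG)).
\]
The set $\cA_h(\cM)$ is the union of these cosets.
\end{thm}

A weakly ramified $h$ has no exceptional primes, by \cite[Proposition 3.4]{T2}. Thus (\ref{tsang}) is the case $h=1$ of Theorem~\ref{main}. The next theorem identifies the groups for which (\ref{tsang}) extends to every $h$ with no correction term.

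\begin{thm}\label{iff}
Let $G$ be a finite abelian group of odd order. The equality
\begin{equation}\label{onecoset}
\cA_h(\cM)=\cl(\cM A_h)\cdot\Psi(\cA^t(\cO_KG))
\end{equation}
holds for all $K$ and all $h$ if and only if $|G|$ is a prime power. For any $G$, it holds for all $h$ provided that $K$ contains $\zeta_p$ for each prime $p$ dividing $|G|$.
\end{thm}

When $A_h$ is locally free over some order, the coset can be read off from that order. For an order $\fA$ in $KG$, let $\fA^*$ be its dual with respect to the bilinear form for which $G$ is an orthonormal basis.

\begin{thm}\label{orders}
Suppose that $A_h$ is locally free over an $\cO_K$-order $\fA$ in $KG$, and that $h$ has no exceptional primes. Then $\cM\fA^*=\mathfrak{b}^2$ for a fractional ideal $\mathfrak{b}$ of $\cM$, and $\cl(\cM A_h)\in\cl(\mathfrak{b})\cdot\Psi(\cA^t(\cO_KG))$.
\end{thm}

One may hope that (\ref{onecoset}) holds for $p$-groups before extending scalars to $\cM$. It does not.

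\begin{thm}\label{integral}
Let $p$ be an odd prime and let $G=(\bZ/p^2\bZ)^2$. There exist $K$ and $h$ such that $A_h$ and $A_{h^{-1}}$ are locally isomorphic, but $A_h\not\simeq A_{h^{-1}}\otimes_{\cO_KG}A_k$ for every tame $k\in\Hom(\Omega_K,G)$.
\end{thm}

The extensions in Theorem~\ref{integral} are not weakly ramified, so they have no bearing on the question in \cite{T2} of whether $\cA(\cO_KG)=\cA^t(\cO_KG)$.

As in \cite{T2}, the global result comes from a local decomposition. The following theorem plays the role of \cite[Theorem 1.3]{T2}; the notation is explained in Sections~\ref{notation} and~\ref{prereq}.

\begin{thm}\label{decomp}
Let $F/\bQ_p$ be a finite extension and let $h,h'\in\Hom(\Omega_F,G)$. If $\rho$ is the multiplier of an $\cO_FG$-isomorphism $A_h\longrightarrow A_{h'}$, then
\[
\rho=\gamma\,\vartheta_g
\]
for some $g\in\Lambda(FG)^\times$ and $\gamma\in(FG)^\times$ with $v(\gamma(\chi))=j_{h'}(\chi)-j_h(\chi)$ for all $\chi\in\hG$.
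\end{thm}

The proof in \cite{T2} uses a generator of $A_h$ and the fact that wild inertia has exponent $p$. Neither is available here. Instead, we compute the volumes of the sublattices of $A_h$ cut out by sets of characters, and show that the isomorphism forces strong relations among them. Comparing lattices through such sublattices is the idea behind the factorisability of A. Fr\"ohlich \cite{F2} and Burns \cite{Bu2}; see also \cite{By1} on isomorphisms between ideals. The use of eigenvectors in Section~\ref{volumes} goes back to \cite{F1}.

\section{Notation and Conventions}\label{notation}

The group $G$ is abelian of odd order, except in Remark~\ref{even}. The letter $F$ stands for a number field, a finite extension of $\bQ_p$, or the completion of the maximal unramified extension of the latter. We fix an algebraic closure $F^c$, with Galois group $\Omega_F$ and ring of integers $\cO_{F^c}$, and compatible primitive roots of unity $\zeta_n\in F^c$. In the local cases, $v$ is the valuation on $F^c$ with $v(F^\times)=\bZ$, and $F^{nr}$ is the maximal unramified extension. Homomorphisms out of $\Omega_F$ are continuous.

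Let $\hG:=\Hom(G,(F^c)^\times)$. We view elements of $F^cG$ as functions on $\hG$, and we extend invertible ones multiplicatively to $\bZ\hG$. The annihilator of a subgroup of $G$ or $\hG$ is denoted by $\perp$, and $[-1]$ is the involution of $F^cG$ that inverts the elements of $G$.

Let $\{x\}$ denote the fractional part. For $x\in\bQ/\bZ$ of odd order and $y\in\bQ$, set
\begin{equation}\label{brackets}
[x]_y:=\{x+y\}-\{y\}\qquad\text{and}\qquad\langle x\rangle:=[x]_{1/2}.
\end{equation}
So $[x]_y$ is the representative of $x$ in $[-\{y\},1-\{y\})$. For odd $n$, we have
\begin{equation}\label{dist}
\sum_{i=0}^{n-1}\Big\{y+\frac in\Big\}=\{ny\}+\frac{n-1}{2}
\qquad\text{and}\qquad
\sum_{i=0}^{n-1}\Big\langle x+\frac in\Big\rangle=\langle nx\rangle.
\end{equation}

\section{Prerequisites}\label{prereq}

\subsection{Galois Algebras and Multipliers}\label{galg}
We recall some material from \cite[Sections 1 and 2]{M}. For $h\in\Hom(\Omega_F,G)$, the algebra $F_h$ consists of the maps $a:G\longrightarrow F^c$ with $a(h(\omega)s)=\omega(a(s))$ for all $\omega\in\Omega_F$. The group $G$ acts by translation, and $F^c\otimes_FF_h=\Map(G,F^c)$. The algebra $F_h$ is a product of copies of the field $F^h:=(F^c)^{\ker(h)}$. In the local cases, let $\delta_h$ be half the valuation of the different of $F^h/F$, so that
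\begin{equation}\label{Ah}
A_h=\{a\in F_h: v(a(s))\geq-\delta_h\text{ for all }s\in G\}.
\end{equation}
This lattice is self-dual for the trace form.

The \emph{resolvend} of $a$ is $\rG(a):=\sum_sa(s)s^{-1}$, and its value at $\chi$ is the \emph{resolvent} $(a\mid\chi)$. The trace of $ab$ is the coefficient of $1$ in $\rG(a)\rG(b)^{[-1]}$. Put
\[
\tH(FG):=\{\rho\in(F^cG)^\times:\omega(\rho)/\rho\in G\text{ for all }\omega\in\Omega_F\},
\]
and let $\partial\rho\in\Hom(\Omega_F,G)$ be the map $\omega\mapsto\omega(\rho)/\rho$. The kernel of $\partial$ is $(FG)^\times$. The $FG$-isomorphisms $\varphi:F_h\longrightarrow F_{h'}$ correspond to the elements $\rho\in\tH(FG)$ with $\partial\rho=h'h^{-1}$, by the rule
\[
\rG(\varphi(a))=\rho\,\rG(a).
\]
We call $\rho$ the \emph{multiplier} of $\varphi$.

\begin{lem}\label{basic}
Let $F$ be local.
\begin{enumerate}[(a)]
\item If $\varphi(A_h)=A_{h'}$, then $v(\rho(\chi^{-1}))=-v(\rho(\chi))$ for all $\chi\in\hG$.
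\item If $k$ is unramified, then $\rG(A_{hk})=\rG(A_h)\rG(A_k)$ for every $h$.
\end{enumerate}
\end{lem}
\begin{proof}
The element $\beta:=\rho\rho^{[-1]}$ lies in $FG$, and $\varphi(a)\varphi(b)$ has the same trace as $(\beta a)b$. Self-duality gives $\beta A_h=A_h$. So $\beta$ is a unit in an order, which proves (a). For (b), we have $\rG(A_k)=\cO_FG\cdot u$ with $u\in(\cO_{F^c}G)^\times$, by Noether's theorem and \cite[(2.11)]{M}. Since $\delta_{hk}=\delta_h$, we see from (\ref{Ah}) that $u$ is the multiplier of an isomorphism $A_h\longrightarrow A_{hk}$.
\end{proof}

\subsection{The Modified Stickelberger Transpose}
If $\chi(s)=\zeta_{|s|}^i$, set $\langle\chi,s\rangle_*:=\langle i/|s|\rangle$, and extend this linearly to $\bZ\hG$. Let $G(-1)$ be $G$ with $\Omega_F$ acting through the inverse of the cyclotomic character, so that $\langle\omega\chi,\omega\cdot s\rangle_*=\langle\chi,s\rangle_*$. Let $\Lambda(FG):=\Map_{\Omega_F}(G(-1),F^c)$. For $g\in\Lambda(FG)^\times$, choose an $|s|$-th root of each $g(s)$ and define
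\[
\vartheta_g(\chi):=\prod_{s\in G}\big(g(s)^{1/|s|}\big)^{|s|\langle\chi,s\rangle_*}.
\]
Another choice of roots multiplies $\vartheta_g$ by an element of $G$. Hence $\vartheta_g\in\tH(FG)$. Its class modulo $G$ is the modified Stickelberger transpose $\Theta^t_*(g)$ of \cite{T1}.

\begin{prop}\label{tame}
Let $K$ be a number field.
\begin{enumerate}[(a)]
\item An id\`ele $(c_\fp)$ of $KG$ represents a class in $\cA^t(\cO_KG)$ if and only if
\[
c_\fp\,\rho=u_\fp\,\vartheta_{g_\fp}\qquad\text{for all }\fp,
\]
for some $\rho\in\tH(KG)$, some id\`ele $(g_\fp)$ of $\Lambda(KG)$, and some $u_\fp\in\tH(K_\fp G)$ lying in $(\cO_{K_\fp^c}G)^\times$.
\item The set $\cA^t(\cO_KG)$ is a group. Each of its elements is $\cl(A_k)$ for a tame $k$ that is unramified at any prescribed finite set of primes.
\end{enumerate}
\end{prop}
\begin{proof}
These are \cite[(12.1) and Theorem 1.3]{T1}.
\end{proof}

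\section{Valuations of Local Wild Multipliers}\label{valuations}

In this section, $F$ is the completion of the maximal unramified extension of a finite extension of $\bQ_p$. All finite extensions of $F$ are then totally ramified. Fix $h,h'\in\Hom(\Omega_F,G)$ and an isomorphism $A_h\longrightarrow A_{h'}$ with multiplier $\rho$. We will compute
\[
f(\chi):=v(\rho(\chi)).
\]
This function is constant on $\Omega_F$-orbits, and $f(\chi^{-1})=-f(\chi)$ by Lemma~\ref{basic}.

Write $I_h:=h(\Omega_F)$. If $\chi$ is $F$-valued on $I_h$, choose $x\in(F^c)^\times$ with $\omega(x)=\chi(h(\omega))x$ for all $\omega\in\Omega_F$, and let $\lambda_h(\chi)\in\bQ/\bZ$ be the class of $v(x)$. Then $\lambda_h$ is a homomorphism on the group of $F$-valued characters of $I_h$.

\subsection{Volumes of Sublattices}\label{volumes}
For an $\Omega_F$-stable set $X\subset\hG$, let $A_h(X)$ consist of the elements of $A_h$ whose resolvents vanish outside $X$. It has rank $|X|$ over $\cO_F$. Choose a basis $(a_i)$ and put
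\[
V_h(X):=v\big(\det((a_i\mid\chi))_{i,\,\chi\in X}\big).
\]
The given isomorphism maps $A_h(X)$ onto $A_{h'}(X)$, so
\begin{equation}\label{sumf}
\sum_{\chi\in X}f(\chi)=V_{h'}(X)-V_h(X).
\end{equation}

\begin{lem}\label{compare}
Let $H$ be a subgroup of $G$, and let $X,X'$ be $\Omega_F$-stable unions of cosets of $H^\perp$. Let $T:A_h(X)\longrightarrow A_h(X')$ be an $\cO_F$-linear bijection. Suppose that on each $H$-eigenspace, $F^c\otimes T$ is pointwise multiplication by an $H$-eigenfunction whose values all have valuation $\mu$. Then $V_h(X')=V_h(X)+|X|\mu$.
\end{lem}
\begin{proof}
On an $H$-eigenspace in $\Map(G,F^c)$, take as coordinates the values $a(t)$ at a set of representatives for $G/H$. The resolvents are $(a\mid\chi)=|H|\sum_ta(t)\chi(t)^{-1}$, for $\chi$ in one coset of $H^\perp$. The determinant of this substitution has the same valuation for every coset. In these coordinates, $T$ is diagonal with entries of valuation $\mu$.
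\end{proof}

Let $Y$ be a subgroup of $\hG$, and let $e=e_h(Y)$ be the order of its restriction to $I_h$. A coset $\chi Y$ is $\Omega_F$-stable exactly when $\chi$ is $F$-valued on $Y^\perp$. In that case $\chi^e$ is $F$-valued on $I_h$, and we define
\[
m_h(\chi Y):=\frac1e\,[\lambda_h(\chi^e)]_{e\delta_h}.
\]

\begin{prop}\label{mean}
The mean of $f$ over an $\Omega_F$-stable coset $\chi Y$ is $m_{h'}(\chi Y)-m_h(\chi Y)$.
\end{prop}
\begin{proof}
Put $H:=Y^\perp$ and $e:=e_h(Y)$. The algebra $\mathcal{E}:=(F_h)^H$ is a product of copies of a field $E$ of degree $e$, indexed by $G/I_hH$. Choose $x\in(F^h)^\times$ with $\omega(x)=\chi(h(\omega))x$ for all $\omega\in\Omega_E$. Take the product of the $\omega(x)$ over a set of representatives for $\Omega_F/\Omega_E$. The transfer from $I_h$ to $I_h\cap H$ is the $e$-th power map, so this product is an eigenvector for $\chi^e\circ h$. Therefore
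\begin{equation}\label{transfer}
e\,v(x)\equiv\lambda_h(\chi^e)\pmod{\bZ}.
\end{equation}
Scale $x$ by an element of $E^\times$ so that $0\leq v(x)+\delta_h<1/e$. Then
\[
v(x)=\tfrac1e\{\lambda_h(\chi^e)+e\delta_h\}-\delta_h.
\]
Define $z_\chi\in F_h$ by $z_\chi(s_ih(\omega)t):=\chi(t)\omega(x)$, where $t\in H$ and the $s_i$ represent $G/I_hH$. All of its values have valuation $v(x)$, and $A_h(\chi Y)=\cO_{\mathcal{E}}z_\chi$ by (\ref{Ah}). Applying Lemma~\ref{compare} to multiplication by $z_\chi/z_1$, we get
\[
V_h(\chi Y)-V_h(Y)=|Y|\,m_h(\chi Y).
\]
The same holds for $h'$. Since $f$ sums to zero over $Y$, the claim follows from (\ref{sumf}).
\end{proof}

\subsection{The Case with Roots of Unity}\label{with}
Assume in this subsection that $\zeta_p\in F$ or $p\nmid|G|$. Let $w$ be the number of $|G|$-th roots of unity in $F$. Every prime dividing $|G|$ divides $w$. Since $|G|$ is odd, the $\Omega_F$-orbit of $\chi$ is the coset $\chi^{1+w\bZ}$, and the same description applies to the orbits in $G(-1)$.

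\begin{definition}
Call $h$ \emph{regular} if $\lambda_h$ is either zero or injective on the $F$-valued characters of $I:=I_h$. If it is zero, put $\sigma_h:=0$. If it is injective, then $I$ is cyclic, and it has a generator $s$ with $\langle\chi,s\rangle_*\equiv\lambda_h(\chi)$ whenever $\chi$ is $F$-valued on $I$. This condition determines the coset $sI^w$, and we let $\sigma_h(\chi)$ be the mean of $\langle\chi,t\rangle_*$ over $t\in sI^w$.
\end{definition}

\begin{lem}\label{regular}
If $h$ is regular, then $m_h(\chi^{1+w\bZ})=\sigma_h(\chi)$ for all $\chi\in\hG$.
\end{lem}
\begin{proof}
Both sides vanish if $\lambda_h=0$, so suppose that $\lambda_h$ is injective. We claim that
\begin{equation}\label{different}
2\delta_h=v(|I|)+1-1/|I|.
\end{equation}
Let $n:=\gcd(w,|I|)$, and let $E$ be the subfield with $[F^h:E]=n$. Apply (\ref{transfer}) to a character that is faithful on $I$. It shows that $F^h/E$ is generated by an $n$-th root of an element whose valuation in $E$ is prime to $n$, and hence by an $n$-th root of a uniformizer. So the different of $F^h/E$ has valuation $v(n)+(n-1)/|I|$. The injectivity hypothesis passes to $E/F$, and (\ref{different}) follows by induction on $|I|$.

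Now $v(|I|)$ is even, because $p-1$ divides $v(p)$ when $\zeta_p\in F$. Let $e:=|\chi(I^w)|$. Then $\{e\delta_h\}=\frac12-\frac{e}{2|I|}$, while $\lambda_h(\chi^e)$ is a multiple of $e/|I|$. Hence
\[
m_h(\chi^{1+w\bZ})=\tfrac1e\langle\lambda_h(\chi^e)\rangle=\tfrac1e\langle\chi^e,s\rangle_*,
\]
which is $\sigma_h(\chi)$ by (\ref{dist}).
\end{proof}

For irregular $h$, the module $A_h$ turns out to determine both $I_h$ and $\lambda_h$.

\begin{prop}\label{dichotomy}
One of the following holds.
\begin{enumerate}[(a)]
\item Both $h$ and $h'$ are regular, and $f=\sigma_{h'}-\sigma_h$.
\item Neither is regular, and we have $I_h=I_{h'}$, $\lambda_h=\lambda_{h'}$, and $f=0$.
\end{enumerate}
\end{prop}
\begin{proof}
If both are regular, then (a) follows from Proposition~\ref{mean} and Lemma~\ref{regular}. By symmetry, we may now suppose that $h$ is not regular.

Let $Y:=I_h^\perp$, and let $R$ be the group of characters that are $F$-valued on $I_h$. Choose $\psi\in R$ such that $\lambda_h(\psi)=0$ and $\psi$ has prime order $\ell$ on $I_h$. Let $Y_1$ be generated by $Y$ and $\psi$. For $k\in\{h,h'\}$ and $\chi\in R$, put
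\[
D_k(\chi):=\sum_{i=0}^{\ell-1}m_k(\chi\psi^iY)-\ell\,m_k(\chi Y_1).
\]
Proposition~\ref{mean} gives $D_h=D_{h'}$.

To compute $D_k$, write $e:=e_k(Y)$, $y:=e\delta_k$, and $\mu(\chi):=\lambda_k(\chi^e)$. If $e_k(Y_1)=e$, then $D_k=0$. If $e_k(Y_1)=\ell e$ and $\mu(\psi)\neq0$, then $\mu(\psi)$ has order $\ell$, and $D_k$ is constant by (\ref{dist}). In the remaining case, $e_k(Y_1)=\ell e$ and $\mu(\psi)=0$, and we have
\begin{equation}\label{defect}
e\,D_k(\chi)=\ell[\mu(\chi)]_y-[\ell\mu(\chi)]_{\ell y}=\lfloor\ell\{\mu(\chi)+y\}\rfloor-\lfloor\ell\{y\}\rfloor.
\end{equation}

For $k=h$ we are in this last case, with $e=1$ and $\mu\neq0$. The image of $\mu$ has order at least $3$, so two values of $\{\mu(\chi)+y\}$ differ by at least $2/3$. Thus
\[
\max D_h-\min D_h\geq\lfloor2\ell/3\rfloor>(\ell-1)/3.
\]
In particular $D_{h'}$ is not constant, so $h'$ is also in the last case, with $\mu\neq0$. By (\ref{defect}), we have $\max D_{h'}-\min D_{h'}\leq(\ell-1)/e_{h'}(Y)$. As $e_{h'}(Y)$ is odd, it must be $1$. This means that $I_{h'}\subset I_h$. Moreover $\lambda_{h'}$ is non-zero and kills $\psi$, which is non-trivial on $I_{h'}$. So $h'$ is not regular, and exchanging $h$ and $h'$ gives $I_h=I_{h'}$.

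For $\chi\in R$, let $\bar f(\chi)$ be the mean of $f$ over $\chi Y$. By Proposition~\ref{mean}, it is congruent to $\lambda_{h'}(\chi)-\lambda_h(\chi)$ modulo $\bZ$, and it is unchanged when $\chi$ is replaced by $\chi\psi$. So it also equals $m_{h'}(\chi Y_1)-m_h(\chi Y_1)$. Each of these two terms ranges over a half-open interval of length $1/\ell$, whence
\[
|\bar f(\chi)|=\tfrac12|\bar f(\chi)-\bar f(\chi^{-1})|<1/\ell\leq1/3.
\]
A non-zero homomorphism $R\longrightarrow\bQ/\bZ$ takes a value at distance at least $1/3$ from $\bZ$. Therefore $\lambda_h=\lambda_{h'}$.

Finally, apply Proposition~\ref{mean} to the orbits of any $\chi\in\hG$ and of its inverse. For suitable $e$ and $x$, we obtain
\[
e\,f(\chi^{\pm1})=[\pm x]_{e\delta_{h'}}-[\pm x]_{e\delta_h}.
\]
Since $[\pm x]_y$ is a non-increasing function of $\{y\}$, these two numbers cannot have opposite signs. Their sum is zero, so $f(\chi)=0$.
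\end{proof}

\subsection{The Case without Roots of Unity}\label{without}
Now assume that $p$ divides $|G|$ and $\zeta_p\notin F$. Write $G=P\times C$, where $P$ is the Sylow $p$-subgroup. Below, $\psi$ denotes a character of $P$ and $\phi$ a character of $C$; the latter are exactly the $F$-valued characters of $G$. Let $s_h\in C$ be the element with $\langle\phi,s_h\rangle_*\equiv\lambda_h(\phi)$ for all $\phi$, and put $\sigma_h(\chi):=\langle\chi,s_h\rangle_*$.

\begin{lem}\label{twist}
Let $n$ be prime to $p$. If $X$ and $X'$ are the $\Omega_F$-orbits of $\phi\psi$ and $\phi\psi^n$, then $V_h(X)=V_h(X')$.
\end{lem}
\begin{proof}
We may assume that $\psi\neq1$. Let $F_1:=F(\zeta_p)$ and $\Delta:=\Gal(F_1/F)$, and let $d:=|\Delta|$, so that $1<d<p$. Let $\varepsilon:\Delta\longrightarrow\bZ_p^\times$ be the Teichm\"uller character, and choose $\pi_1\in F_1^\times$ on which $\Delta$ acts by $\varepsilon$. Put
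\[
H:=\{t\in G:\psi(t)\in F_1\},
\]
and let $\zeta\neq1$ generate $\psi(H)$. Then $X$ consists of the characters which agree on $H$ with one of the $d$ characters $\phi\psi^{\varepsilon(\tau)}$, for $\tau\in\Delta$. As before, $\mathcal{E}:=(F_h)^H$ is a product of copies of a field $E$, indexed by $G/I_hH$.

Consider the algebra $B:=F_1\otimes_F(F_h)^C$ of functions on $G$. By Hilbert's Theorem 90, there is $x\in B^\times$ with $t\cdot x=\psi(t)x$ for all $t\in H$. The factors of $(F_h)^C$ have $p$-power degree, so $\Delta$ preserves each factor of $B$ together with its valuation. Replace $x$ by its $\varepsilon$-component in the $p$-adic completion of $B^\times$. The eigenvalues $\psi(t)$ are unchanged. Since $\varepsilon\neq1$, the new $x$ is a principal unit, and $\tau(x)=x^{\varepsilon(\tau)}$ for all $\tau\in\Delta$.

We normalize $x$ separately on each coset of $I_hH$. The values of $x$ on the coset have the form $\psi(t)\omega(x_0)$, with $t\in H$ and $\omega\in\Omega_{F_1}$. Let $\nu\leq v(\zeta-1)$ be the least valuation of $x-1$ there, and choose $x$ so that $\nu$ is as large as possible. There are two cases.
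\begin{enumerate}[(i)]
\item If $\nu=v(\zeta-1)$, then the elements $(\psi(t)x_0-1)/(\zeta-1)$ have $p$ distinct residues.
\item If $\nu<v(\zeta-1)$, then $v(x_0-1)=\nu$ and $\nu\notin v((EF_1)^\times)$. Otherwise, some principal unit $b\in EF_1$ would satisfy $v(x_0/b-1)>\nu$, and dividing $x$ by the $\varepsilon$-component of $b$ would increase $\nu$. Since $\nu$ has $p$-power order modulo $v((EF_1)^\times)$, the classes of $0,\nu,\dots,(d-1)\nu$ are distinct.
\end{enumerate}
In either case, for all $b_0,\dots,b_{d-1}\in EF_1$ we have
\begin{equation}\label{orthogonal}
\min_{t\in H}\,v\Big(\sum_ib_i(\psi(t)x_0-1)^i\Big)=\min_i\,(v(b_i)+i\nu).
\end{equation}

Let $y$ generate $A_h(\{\phi\})$. Its values all have one valuation, say $v(y)$. For $0\leq i<d$, define
\[
z_i:=y\,\pi_1^{-i}\sum_{\tau\in\Delta}\varepsilon(\tau)^{-i}x^{\varepsilon(\tau)}.
\]
These elements are fixed by $\Delta$, and they form an $\mathcal{E}$-basis of $F\otimes A_h(X)$. By the binomial series and orthogonality of characters, the sum over $\tau$ equals $\frac{d}{i!}(x-1)^i$ plus a $\bZ_p$-linear combination of higher powers of $x-1$. So (\ref{Ah}) and (\ref{orthogonal}) show that for $b_i\in\mathcal{E}$, we have $\sum_ib_iz_i\in A_h$ if and only if, on every coset,
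\[
v(b_i)+v(y)+i(\nu-v(\pi_1))\geq-\delta_h\qquad\text{for all }i.
\]

Now replace $\psi$ and $x$ by $\psi^n$ and $x^n$, obtaining elements $z_i'$. This changes neither $H$ nor $\nu$, so the conditions on the $b_i$ stay the same. Hence the $\mathcal{E}$-linear map $z_i\mapsto z_i'$ takes $A_h(X)$ onto $A_h(X')$. Over $F^c$, it sends $yx^{\varepsilon(\tau)}$ to $yx^{n\varepsilon(\tau)}$. Lemma~\ref{compare} therefore applies with $\mu=0$.
\end{proof}

\begin{prop}\label{formula}
We have $f=(\sigma_{h'}+j_{h'})-(\sigma_h+j_h)$.
\end{prop}
\begin{proof}
By Lemma~\ref{twist} and (\ref{sumf}), the value $f(\phi\psi)$ depends only on $\phi$ and on the group $\psi^{\bZ}$. If $\psi\neq1$, we thus have
\[
f(\phi\psi)=\frac{pM_0-M_1}{p-1},
\]
where $M_0$ and $M_1$ are the means of $f$ over $\phi\psi^{\bZ}$ and $\phi\psi^{p\bZ}$. Proposition~\ref{mean} evaluates these means, as well as $f(\phi)$, and gives the expressions in Definition~\ref{jdef}. It remains to check that those expressions vanish when $h$ is not exceptional. If $I_h$ is a $p$-group, then $\lambda=0$. If $h$ is tame, then $e=1$ and $\delta_h=\frac12-\frac1{2|I_h|}$, so $[\lambda]_{\delta_h}=\langle\lambda\rangle$.
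\end{proof}

\section{Decomposition of Local Wild Multipliers}

In this section, $F$ is a finite extension of $\bQ_p$. The formation of $A_h$ commutes with unramified base change. So the notation and results of Section~\ref{valuations} apply after restricting $h$ to the inertia group.

\subsection{Construction of Stickelberger Factors}

\begin{lem}\label{sigma}
Whenever $\sigma_h$ is defined, there is $g\in\Lambda(FG)^\times$ with $v(\vartheta_g(\chi))=\sigma_h(\chi)$ for all $\chi\in\hG$.
\end{lem}
\begin{proof}
In every case, $\sigma_h(\chi)$ is the mean of $\langle\chi,t\rangle_*$ over one orbit $O$ of the inertia group in $G(-1)$, namely $\{1\}$, $sI^w$, or $\{s_h\}$. Applying $\omega\in\Omega_F$ to an eigenvector shows that $\lambda_h(\omega\chi)=\lambda_h(\chi)$. Hence $O$ is stable under $\Omega_F$. For $t\in O$, the extension $F(\zeta_{|t|})/F$ is then totally ramified of degree $|O|$. Let $g(t)$ be a uniformizer in this field, extend $g$ to $O$ by equivariance, and put $g=1$ outside $O$.
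\end{proof}

\begin{lem}\label{units}
Let $\rho\in\tH(FG)$, and suppose that $v(\rho(\chi))\in\bZ$ for every $F^{nr}$-valued $\chi\in\hG$. Then $\rho\in(FG)^\times\vartheta_g$ for some $g\in\Lambda(FG)^\times$ whose values are units.
\end{lem}
\begin{proof}
Put $k:=\partial\rho$. The hypothesis says that $\lambda_k(\chi)=0$ for all $F^{nr}$-valued $\chi$, and we need a unit-valued $g$ with $\partial\vartheta_g=k$. Treating the cyclic factors of $G$ separately, we may assume that $G$ is generated by an element $s$ of prime power order $n$.

Let $b$ be a unit in $F(\zeta_n)$, and let $g$ be trivial outside the orbit of $s$, with $g(s)=b$. Then $\vartheta_g$ is a product of conjugates of the function $\chi\mapsto b^{\langle\chi,s\rangle_*}$, one for each coset of $\Omega_{F(\zeta_n)}$ in $\Omega_F$. So $\partial\vartheta_g$ is the corestriction of the Kummer character of $b$. View homomorphisms $\Omega_F\longrightarrow G$ as characters of $F^\times/(F^\times)^n$ by local class field theory. It suffices to show that $k(y)=1$ for every $y\in F^\times$ killed by all of these corestrictions.

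Such a $y$ has trivial $n$-th Hilbert symbol with every unit of $F(\zeta_n)$, so it is an $n$-th power in $F^{nr}(\zeta_n)$. Because $n$ is an odd prime power, $H^1(\Gamma,\mu_n)=0$ for every subgroup $\Gamma$ of $(\bZ/n\bZ)^\times$ (see \cite[Section 9.1]{NSW}). Thus $y$ is already an $n$-th power in $F^{nr}$. Its Kummer class therefore comes from $H^1(F^{nr}/F,\mu_w)$, where $\mu_w:=\mu_n\cap F^{nr}$. Put $F':=F(\zeta_w)$. Corestriction maps $H^1(F^{nr}/F',\mu_w)$ onto this group, so
\[
y\equiv N_{F'/F}(y')^{n/w}\pmod{(F^\times)^n}
\]
for some $y'\in F'$ whose $w$-th root generates an unramified extension of $F'$.

Let $\chi$ be a faithful character of $G$. Then $\chi^{n/w}$ is $F'$-valued. By hypothesis, $\chi^{n/w}\circ k$ restricts over $F'$ to the Kummer character of a unit. Up to inversion, $\chi(k(y))$ is the $w$-th Hilbert symbol of this unit with $y'$, which is trivial.
\end{proof}

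\subsection{Proof of Theorem~\ref{decomp}}
By Propositions~\ref{dichotomy} and~\ref{formula} and Lemma~\ref{sigma}, there is $g_1\in\Lambda(FG)^\times$ such that $\rho\vartheta_{g_1}^{-1}$ has valuation $j_{h'}(\chi)-j_h(\chi)$ at every $\chi$. Here we use that $j_h=j_{h'}=0$ in the setting of Section~\ref{with}. These valuations are integers when $\chi$ is $F^{nr}$-valued. So Lemma~\ref{units} gives $\rho\vartheta_{g_1}^{-1}=\gamma\vartheta_{g_2}$, with $\gamma\in(FG)^\times$ and $g_2$ unit-valued. Take $g:=g_1g_2$. \qed

\section{Realizable Classes over the Maximal Order}

\subsection{Proof of Theorem~\ref{main}}
Choose a $KG$-isomorphism $K_h\longrightarrow K_{h'}$, with multiplier $\rho$. For each $\fp$, there is $c_\fp\in(K_\fp G)^\times$ such that $c_\fp\rho$ is the multiplier of an isomorphism $A_{h_\fp}\longrightarrow A_{h'_\fp}$. Let $S$ be a finite set of primes, containing all those that ramify in $K_h$ or $K_{h'}$, outside which we may take $c_\fp=1$ and have $\rho\in(\cO_{K_\fp^c}G)^\times$. The id\`ele $(c_\fp)$ represents $\cl(\cM A_{h'})\cl(\cM A_h)^{-1}$.

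For $\fp\in S$, write $c_\fp\rho=\gamma_\fp\vartheta_{g_\fp}$ as in Theorem~\ref{decomp}, and put $u_\fp:=1$. For $\fp\notin S$, put $\gamma_\fp:=1$, $g_\fp:=1$, and $u_\fp:=\rho$. The id\`ele $(\gamma_\fp)$ defines the ideal $\mathfrak{j}(h,h')$. By Proposition~\ref{tame}~(a), the id\`ele $(c_\fp\gamma_\fp^{-1})$ represents a class in $\cA^t(\cO_KG)$. This proves the first assertion.

By Proposition~\ref{tame}~(b), any class in $\cA^t(\cO_KG)$ is $\cl(A_k)$ for a tame $k$ that is unramified wherever $h'$ ramifies. Lemma~\ref{basic}~(b), applied at every prime, gives $A_{h'k}\simeq A_{h'}\otimes_{\cO_KG}A_k$. This lattice is locally isomorphic to $A_h$, and its class over $\cM$ is $\cl(\cM A_{h'})\Psi(\cl(A_k))$. So the whole coset lies in $\cA_h(\cM)$. \qed

\medskip

No prime is exceptional if $|G|$ is a prime power, or if $K$ contains $\zeta_p$ for all $p$ dividing $|G|$. This proves the positive assertions of Theorem~\ref{iff}.

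\subsection{Proof of Theorem~\ref{orders}}
First work over a completion $F$ of $K$, and write $A_h=\fA\cdot a$. Put $\beta:=\rG(a)\rG(a)^{[-1]}\in FG$. The self-duality of $A_h$ says that $\fA^*=\beta\fA$. Since $\fA^*$ is a module over $\fA^{[-1]}$, it follows that $\fA^{[-1]}=\fA$. Also $\rG(A_{h^{-1}})=\rG(A_h)^{[-1]}$. Hence $\rG(a)^{[-1]}/\rG(a)$ is the multiplier of an isomorphism $A_h\longrightarrow A_{h^{-1}}$.

Case (b) of Proposition~\ref{dichotomy} cannot occur, because $\lambda_{h^{-1}}=-\lambda_h$. As $\sigma_{h^{-1}}=-\sigma_h$, Propositions~\ref{dichotomy} and~\ref{formula} give
\[
v((a\mid\chi))-v((a\mid\chi^{-1}))=2\sigma_h(\chi),
\]
that is, $v((a\mid\chi))=\sigma_h(\chi)+\frac12v(\beta(\chi))$. If $\chi$ is $F^{nr}$-valued, then $v((a\mid\chi))$ and $\sigma_h(\chi)$ are both congruent to $\lambda_h(\chi)$. Lemmas~\ref{sigma} and~\ref{units} now give $\rG(a)=\gamma\vartheta_g$, where $\gamma\in(FG)^\times$ and $\gamma^2/\beta$ is a unit of the maximal order.

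As the prime varies, the elements $\gamma$ define the ideal $\mathfrak{b}$. We conclude by Proposition~\ref{tame}~(a) as in the previous proof, taking $\rho$ to be the resolvend of a normal basis generator of $K_h$. \qed

\section{Counterexamples}

We will use the Grunwald--Wang theorem \cite[Section 9.2]{NSW}: finitely many local homomorphisms to a finite abelian group come from a global one, provided that the group has odd order or that the primes involved are odd.

\subsection{Completion of the Proof of Theorem~\ref{iff}}
Suppose that primes $p>\ell$ both divide $|G|$. Choose a direct factor $P\times C$ of $G$, with $P$ cyclic of order $p^a>1$ and $C$ cyclic of $\ell$-power order $n>1$. We view characters of this factor as characters of $G$. Put
\[
N:=p^{a-1}(p^{\ell-1}-1)/\ell.
\]

\emph{The field.} Take a cyclic extension $M/\bQ(\zeta_n)$ of degree $N$ in which some prime above $p$ is inert. By Krasner's lemma and weak approximation, there is a finite extension $K/\bQ(\zeta_n)$ in which this prime splits completely and for which $MK/K$ is everywhere unramified. Let $\fp$ be a prime of $K$ above it. Then $F:=K_\fp$ is unramified over $\bQ_p$, and $\fp$ is inert in $MK/K$. So $\fp$ has order $N$ in $\Cl(\cO_K)/\Cl(\cO_K)^N$.

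\emph{The extension.} The group $\cO_F^\times$ has a cyclic quotient of order $pn$. So we may choose $h$ such that $h_\fp$ is totally ramified with image $P[p]\times C$, and $h$ is trivial at the other primes dividing $|G|$. At $\fp$, the non-trivial tame characters have conductor $1$ and the wild ones have conductor $2$. Hence
\[
\delta:=\delta_{h_\fp}=1-\frac{n+1}{2np}\qquad\text{and}\qquad\{p\delta\}=\frac{n-1}{2n}.
\]

The square root of the inverse different of $F^{h_\fp}/F$ is the direct sum of its $C$-eigenlattices, each of which is isomorphic to a full lattice in $F[P[p]]$. Since $F/\bQ_p$ is unramified, such a lattice is isomorphic to the group ring or to the maximal order. Each of these two is isomorphic to its dual and to its twist by $[-1]$. The eigenlattices for inverse characters of $C$ are dual to each other, and so they are isomorphic. It follows that $A_{h_\fp}$ is isomorphic to its twist by $[-1]$, which is $A_{h_\fp^{-1}}$. Both $A_h$ and $A_{h^{-1}}$ are free at the other primes, so they are locally isomorphic.

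\emph{The obstruction.} Let $\psi$ be a faithful character of $P$. Choose a character $\phi$ of $C$ of order $\ell$ such that $\lambda:=\lambda_{h_\fp}(\phi)$ satisfies $p\lambda\equiv\frac{\ell-1}{2\ell}$. In $\bZ\hG$, define
\[
\xi_i:=\phi^{p^i}\sum_{\chi\in\psi^{\bZ}}\chi-\phi^{p^{i+1}}\sum_{\chi\in\psi^{p\bZ}}\chi
\qquad\text{and}\qquad
\xi:=\sum_{i=0}^{\ell-2}p^{\ell-2-i}\xi_i.
\]
The element $\xi$ is fixed by $\Omega_K$, so evaluation at $\xi$ defines a map $\Cl(\cM)\longrightarrow\Cl(\cO_K)$. If $\psi(s)\neq1$, then $\langle\xi_i,s\rangle_*=0$ by (\ref{dist}). If $\psi(s)=1$, the sum telescopes to
\[
\langle\xi,s\rangle_*=p^{a-1}(p^{\ell-1}-1)\langle\phi,s\rangle_*.
\]
Thus $\langle\xi,s\rangle_*\in N\bZ$ for all $s\in G$. It follows that $\vartheta_g(\xi)$ is always an $N$-th power, and that $\rho(\xi)\in K^\times$ for all $\rho\in\tH(KG)$. By Proposition~\ref{tame}~(a), our map sends $\Psi(\cA^t(\cO_KG))$ into $\Cl(\cO_K)^N$.

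Let $\rho_\fp$ be the multiplier of an isomorphism $A_{h_\fp}\longrightarrow A_{h_\fp^{-1}}$. For $x\in\frac1n\bZ/\bZ$, put $\epsilon(x):=[x]_{p\delta}-[x]_\delta$. This is $1$ if $\langle x\rangle\geq\frac{n+1}{2np}$, and $0$ otherwise. Proposition~\ref{mean} gives
\[
r:=v(\rho_\fp(\xi))=p^{a-1}\sum_{i=0}^{\ell-2}p^{\ell-2-i}\big(\epsilon(-p^{i+1}\lambda)-\epsilon(p^{i+1}\lambda)\big).
\]
The digits in this sum lie in $\{0,\pm1\}$, and the leading one is $-1$. Since $p-1>\ell$,
\[
0<|r|\leq p^{a-1}\,\frac{p^{\ell-1}-1}{p-1}<N.
\]
By Theorem~\ref{decomp}, the image of $\mathfrak{j}(h,h^{-1})$ is $\fp^r$ modulo $N$-th powers. So its class is not in $\Psi(\cA^t(\cO_KG))$, and (\ref{onecoset}) fails by Theorem~\ref{main}. \qed

\subsection{Proof of Theorem~\ref{integral}}
Let $q:=p^2$ and $G\simeq(\bZ/q\bZ)^2$. All fields in this subsection contain $\zeta_q$. For $\chi\in\hG$ and $\rho\in\tH(FG)$, define
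\[
\Pi_\chi(\rho):=\prod_{\psi\in\hG[p]}\frac{\rho(\chi\psi)\rho(1)}{\rho(\chi)\rho(\psi)}\in F^\times.
\]

\begin{lem}\label{Pi}
Every $\Pi_\chi(\vartheta_g)$ is a $p$-th power in $F$. If $F$ is $p$-adic and $u\in\tH(FG)$ lies in $(\cO_{F^c}G)^\times$, then so is $\Pi_\chi(u)$.
\end{lem}
\begin{proof}
By (\ref{dist}), the exponent of $g(s)$ in $\Pi_\chi(\vartheta_g)$ is $0$ for $s\in G^p$, and is $p(\langle\chi^p,s\rangle_*-p\langle\chi,s\rangle_*)\in p\bZ$ otherwise.

A character $\psi$ of order $p$ acts on $\cO_{F^c}G$ by $s\mapsto\psi(s)s$. The corresponding norm satisfies $N_\psi(\alpha)\equiv\alpha^p$ modulo $p$. Traces are divisible by $p$, so also $N_\psi(\alpha+p\beta)\equiv N_\psi(\alpha)$ modulo $q$. For a basis $\psi_1,\psi_2$ of $\hG[p]$, we obtain $N_{\psi_2}N_{\psi_1}(u)\equiv u^q$ modulo $q$ (cf.\ \cite{DP}). Hence $\Pi_\chi(u)\in1+q\cO_F\subset(F^\times)^p$.
\end{proof}

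Let $\mathcal{L}$ be the Lubin--Tate formal group with $[p](Z)=pZ+Z^q$, and write $\oplus$ for its group law. It is defined over $\bZ_p$, and its dual $p$-divisible group $\mathcal{F}$ is again a one-dimensional formal group of height two. Let $F_0/\bQ_p$ be a finite extension containing $\zeta_{q(q-1)}$ and the points of $\mathcal{L}[q]$. Let $F:=F_0(\pi)$, where $\pi^q$ is a uniformizer of $F_0$. For the rest of this subsection, we normalize $v$ by $v(p)=1$.

Identify $G$ and $\hG$ with the points of $\mathcal{F}[q]$ and $\mathcal{L}[q]$. The coordinate ring $\fA:=\cO_F[[Z]]/([q](Z))$ of $\mathcal{L}[q]$ is then an order in $FG$. For $z\in\hG$, put
\[
\mathcal{U}:=\tH(FG)\cap(\cO_{F^c}\otimes\fA)^\times,\qquad
B_z:=\Pi_z(\fA^\times)\,(F^\times)^p\,\big(1+p(\zeta_p-1)\cO_F\big).
\]

We need two standard facts. Let $\mathbf{T}$ be the smooth group scheme over $\cO_{F_0}$ of invertible functions on $\mathcal{L}[q]$. Commutative extensions of $\mathcal{L}[q]$ by $\mathbb{G}_m$ split locally in the flat topology \cite{W}. So the coboundary map identifies the smooth scheme $\mathbf{T}/\mathcal{F}[q]$ with the scheme of symmetric $\mathbb{G}_m$-valued $2$-cocycles on $\mathcal{L}[q]$. Secondly, taking flat cohomology gives
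\begin{equation}\label{flat}
\mathcal{U}/\fA^\times\simeq H^1(\cO_F,\mathcal{F}[q])\simeq\mathcal{F}(\pi\cO_F)/[q]\mathcal{F}(\pi\cO_F).
\end{equation}

\begin{lem}\label{obstruction}
There exist $z\in\hG$ and $\rho\in\mathcal{U}$ with $\Pi_z(\rho)\notin B_z$.
\end{lem}
\begin{proof}
Let $u$ run over $\mathcal{L}[p]$. Since $[p](Z)\equiv Z^q$ modulo $p$, taking trace and norm along $[p]$ shows that for any integral power series $\beta$, we have
\begin{equation}\label{tracenorm}
\sum_u\beta(Z\oplus u)=p\,\beta_1([p](Z))\quad\text{and}\quad\prod_u\beta(Z\oplus u)\equiv\beta(Z)^q\pmod p,
\end{equation}
where $\beta_1$ is integral. In particular $\Pi_z(\mathcal{U})\subset1+p\cO_F$. Let $\mathsf{d}:\cO_F\longrightarrow\cO_F/q\cO_F$ be the $\cO_{F_0}$-linear derivation with $\mathsf{d}\pi=1$. Let $z$ have order $q$, so that $v(z)=\frac1{q(q-1)}$ and $v([p](z))=\frac1{q-1}$. We claim that
\begin{equation}\label{lower}
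v(\mathsf{d}b)\geq1+\tfrac1{q-1}\qquad\text{for all }b\in B_z\cap(1+p\cO_F).
\end{equation}
Write $b=\Pi_z(t)y^pb_0$ according to the definition of $B_z$. The bound is clear for $b_0$. We have $y^p\equiv1$ modulo $p$, so $y-1$ is divisible by the element $(\zeta_q-1)^{p-1}$ of $F_0$. Thus $v(\mathsf{d}(y^p))\geq1+\frac1p$. Finally, view $t$ as a power series and let $\beta$ lift $\mathsf{d}t/t$. The logarithmic derivative of $\Pi_z(t)$ is then $p(\beta_1([p](z))-\beta_1(0))$ modulo $q$. This proves (\ref{lower}).

Let $\log$ be the logarithm of $\mathcal{L}$, and put
\[
\eta(Z):=\tfrac1p\log(Z^p),\qquad\kappa(Z_1,Z_2):=\eta(Z_1\oplus Z_2)-\eta(Z_1)-\eta(Z_2).
\]
The series $\kappa$ is integral, because $(Z_1\oplus Z_2)^p\equiv Z_1^p\oplus Z_2^p$ modulo $p$. So $1+T\kappa$ is a symmetric cocycle modulo $T^2$. By smoothness, there is $\mathbf{c}\in\cO_{F_0}[[Z_1,Z_2,T]]$, congruent to $1+T\kappa$ modulo $T^2$, which restricts to a symmetric cocycle on $\mathcal{L}[q]$. Its value at $T=\pi$ is the coboundary $\rho(Z_1\oplus Z_2)/\rho(Z_1)\rho(Z_2)$ of some $\rho\in\mathcal{U}$. We then have $\Pi_z(\rho)=Q(z,\pi)$, where by (\ref{tracenorm})
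\[
Q(Z,T):=\prod_u\frac{\mathbf{c}(Z,u,T)}{\mathbf{c}(Z,0,T)}\in1+p\,\cO_{F_0}[[Z,T]].
\]

The coefficient of $T$ in $Q$ is $S(Z)-S(0)-q\eta(Z)$, where $S(Z):=\sum_u\eta(Z\oplus u)$. Applying (\ref{tracenorm}) to the integral series $\beta=\eta'/\log'$ gives
\[
S'(Z)=p\log'(Z)\,\beta_1([p](Z)).
\]
Modulo $Z^{q-1}$, we have $\log'(Z)\equiv1$ and $[p](Z)\equiv pZ$. So the coefficient of $Z^p$ in $S$ is divisible by $p^{p-1}$, whereas that in $q\eta$ is $p$. Consequently
\[
\mathsf{d}\,\Pi_z(\rho)=\frac{\partial Q}{\partial T}(z,\pi)=p\,\Xi(z),
\]
where $\Xi\in\cO_F[[Z]]$ is independent of $z$ and has a unit coefficient at $Z^p$. The terms of least valuation in $\Xi(z)$ thus have degree at most $p$. A non-zero polynomial of degree at most $p$ cannot vanish on all of $\mathbb{F}_q^\times$. After multiplying $z$ by a suitable $(q-1)$-st root of unity, which is an automorphism of $\mathcal{L}$, we therefore have $v(\Xi(z))\leq p\,v(z)<\frac1{q-1}$. By (\ref{lower}), we get $\Pi_z(\rho)\notin B_z$.
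\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Fix $z$ as in Lemma~\ref{obstruction}. The group $\mathcal{F}(\pi\cO_F)$ is generated by uniformizers. So by (\ref{flat}), there is $\rho_0\in\mathcal{U}$ with $\Pi_z(\rho_0)\notin B_z$ which corresponds to a uniformizer $a$. Let $h_0:=\partial\rho_0$.

The equation $[q]_{\mathcal{F}}(Y)=a$ is Eisenstein. Hence the ring of integers of $F_{h_0}$ is the coordinate ring of the corresponding $\mathcal{F}[q]$-torsor, and its different is $(q)$. The same is true for $h_0^{-1}$. Both torsors become trivial over $\cO_{F^c}$. Writing $\mathfrak{B}$ for the coordinate ring of $\mathcal{F}[q]$, we thus have
\[
\cO_{F^c}\otimes A_{h_0}=p^{-1}\cO_{F^c}\otimes\mathfrak{B}=\cO_{F^c}\otimes A_{h_0^{-1}}
\]
inside $\Map(G,F^c)$. Since $\mathfrak{B}$ is the dual of $\fA$, the multipliers of the isomorphisms $A_{h_0^{-1}}\longrightarrow A_{h_0}$ are exactly the elements of $\rho_0^2\fA^\times$.

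Take a number field that is dense in $F$ and contains $\zeta_q$. Choose units $y\neq\pm1$ generating $\cO_F^\times/(\cO_F^\times)^p$. For each of them, adjoin the root near $y$ of $X^2-\alpha X+1$, where $\alpha$ is an integer of the number field close to $y+y^{-1}$. We obtain a number field $K$ and a prime $\fp$ with $K_\fp=F$, such that $\cO_K^\times$ maps onto $\cO_F^\times/(\cO_F^\times)^p$. Choose $h$ with $h_\fp=h_0$ that is trivial at the other primes above $p$. Then $A_h$ and $A_{h^{-1}}$ are locally isomorphic.

Suppose that $A_h\simeq A_{h^{-1}}\otimes_{\cO_KG}A_k$ with $k$ tame. By Proposition~\ref{tame}~(a), there is $\rho\in\tH(KG)$ such that at each prime $\fq$, an element of the form $\rho u_\fq\vartheta_{g_\fq}$ is the multiplier of an isomorphism $A_{h_\fq^{-1}}\longrightarrow A_{h_\fq}$. For $\fq\neq\fp$, this multiplier lies in $(\cO_{K_\fq}G)^\times\vartheta_g$ for some $g$. This is clear when $\fq$ divides $p$, and it follows from Theorem~\ref{decomp} otherwise.

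Put $b:=\Pi_z(\rho)\in K^\times$. Lemma~\ref{Pi} shows that $K(b^{1/p})/K$ is unramified outside $\fp$, and that
\[
b\in\Pi_z(\rho_0)^2\,\Pi_z(\fA^\times)\,(F^\times)^p.
\]
By the reciprocity law, the norm residue symbol of this extension at $\fp$ is trivial on $\cO_K^\times$, and hence on $\cO_F^\times$. So the extension is unramified at $\fp$ too, which means that $b\in(F^\times)^p(1+p(\zeta_p-1)\cO_F)$. Thus $\Pi_z(\rho_0)^2\in B_z$. Since $p$ is odd, this contradicts the choice of $\rho_0$.
\end{proof}

\begin{remark}\label{even}
The assumption that $|G|$ is odd is needed already in (\ref{tsang}), even if one considers only those $h$ for which $A_h$ exists. Let $|G|=2$ and $K=\bQ(\sqrt{221})$. If $h$ is tame and $A_h$ exists, then $h$ is unramified at all finite primes. By genus theory, $K^h$ is then $K$ or $K(\sqrt{13})$. The prime above $13$ is generated by $(13+\sqrt{221})/2$, so $\Psi(\cA^t(\cO_KG))=1$.

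On the other hand, $y=(5+\sqrt{221})/2$ generates $\fq^2$ for a prime $\fq$ above $7$, and $\fq$ is not principal because $\pm7$ are not squares modulo $13$. Since $2$ is unramified in $K$, the extension $K(\sqrt y)/K$ is weakly ramified and its different is a square. The resolvents of local generators of $A_h$ are units by \cite[Theorem 4.1]{T2}. So the component of $\cl(\cM A_h)$ at the non-trivial character is the class of $\fq^{-1}$.
\end{remark}

\end{document}
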